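\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{Im}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cd}{\mathcal{C}_\delta^\omega}

\begin{document}

\title[Continuity of the Lyapunov exponent]{An elementary proof of the
continuity of the Lyapunov exponent for singular analytic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Lyapunov exponent of an analytic
quasi-periodic $M_2(\mathbb{C})$-cocycle depends continuously on the cocycle
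and the frequency, at every irrational frequency and with no restriction on
the determinant. One integration by parts yields a complex line on which a
subsequence of the finite-scale exponents converges uniformly, and a
three-term recurrence shows that the growth on this line survives
perturbation. No large deviation bounds, continued fractions, capacities or
invariant cones are used.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

Let $\T:=\mathbb{R}/\mathbb{Z}$ and fix $\delta>0$. We write $\Cd$ for the
space of $1$-periodic $M_2(\mathbb{C})$-valued functions which are holomorphic
near the strip $\{\abs{\im z}\leq\delta\}$, normed by
$\norm{D}_\delta:=\sup_{\abs{\im z}\leq\delta}\norm{D(z)}$. Throughout,
matrices carry the Hilbert--Schmidt norm, $\norm{M}^2=\sum_{i,j}\abs{M_{ij}}^2$.
It is submultiplicative and satisfies $\abs{\det M}\leq\norm{M}^2$. Neither
the topology of $\Cd$ nor the exponents below depend on this choice.

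\begin{definition}
An \emph{analytic cocycle} is a pair $(\beta,D)\in\mathbb{R}\times\Cd$. Its
iterates are $D_n(z):=D(z+(n-1)\beta)\cdots D(z)$, and its \emph{Lyapunov
exponent} (LE) is
\begin{equation} \label{eq_LE}
L(\beta,D):=\lim_{n\to\infty}\frac1n\int_\T\log\norm{D_n(x)}\ud x
\in[-\infty,\infty).
\end{equation}
The cocycle is \emph{singular} if $\det D$ has a zero on $\T$.
\end{definition}

By subadditivity, the limit in (\ref{eq_LE}) exists and equals the infimum
over $n$. If $\det D\not\equiv0$, its zeros in the strip are finite in number
(mod $1$) and of finite order, so $\log\abs{\det D}\in L^1(\T)$. In this case
one also considers the LE of the renormalized cocycle $D/\sqrt{\abs{\det D}}$,
which is
\begin{equation} \label{eq_prime}
L'(\beta,D)=L(\beta,D)-\frac12\int_\T\log\abs{\det D(x)}\ud x .
\end{equation}
Our aim is a simple and complete proof of the following statement.

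\begin{theorem} \label{thm_main}
Let $\beta$ be irrational and $D\in\Cd$. Then
$L:\mathbb{R}\times\Cd\to[-\infty,\infty)$ is continuous at $(\beta,D)$. If
$\det D\not\equiv0$, then $L$ and $L'$ are defined and finite near
$(\beta,D)$, and $L'$ is continuous at $(\beta,D)$ as well.
\end{theorem}

Restricting to a fixed Diophantine $\beta$ gives the main theorem of
Jitomirskaya and Marx \cite{JM1}. Singular cocycles arise there from
quasi-periodic Jacobi operators,
\begin{equation} \label{eq_jacobi}
(H_\theta\psi)_k=v(\theta+k\beta)\psi_k+c(\theta+k\beta)\psi_{k+1}
+\overline{c(\theta+(k-1)\beta)}\,\psi_{k-1},
\end{equation}
whose analytic coefficient $c$ may vanish. In families such as extended
Harper's model the zeros of $c$ move with the coupling constants, so one needs
continuity under perturbations which change the determinant.

Theorem \ref{thm_main} is known, and was reached in several stages. Goldstein
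and Schlag \cite{GS} obtained H\"older continuity in the energy for
Schr\"odinger cocycles with positive LE and strongly Diophantine frequency,
by combining large deviation bounds with their Avalanche Principle. Bourgain
and Jitomirskaya \cite{BJ} proved joint continuity at all irrational
frequencies by a multiscale version of this method. Singular cocycles over
Diophantine rotations were treated in \cite{JKS} for a fixed determinant, and
in \cite{JM1} for a varying one. The Diophantine condition was removed in
\cite{JM2}, where the phase is complexified and convexity is used to reduce
the problem to the non-singular theorem of \cite{BJ}; that paper attributes
the idea to Avila. Large deviation proofs for several frequencies are given
in \cite{B,DK,P}.

The simplest complete proof that we know of, and the closest to ours, is that
of Avila, Jitomirskaya and Sadel \cite[Sec.~2--4]{AJS}, which covers matrices
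of any size. They show that if the Lyapunov spectrum has a gap, the cocycle is
dominated on almost every line $\im z=t$ near the real axis. The lines are
found by combining continued fractions with a hitting estimate for Brownian
motion, itself proved through capacities and the transfinite diameter. A
cone field built from the iterates $D_n$ and $D_{2n}$ then gives domination,
the theory of dominated cocycles gives continuity on these lines, and
convexity in $t$ carries it to $t=0$. As noted in \cite{AJS}, a related
selection of complex phases occurs in the appendix of \cite{B}. Deforming the
phase and returning by subharmonicity goes back at least to Sorets and Spencer
\cite{SS}, and underlies Avila's global theory \cite{A}.

We keep the outline of \cite{AJS}: choose a good line, compare the scales $n$
and $2n$ on it, and return to $\T$ by convexity. Our contribution is to
replace its two substantial steps by short computations.
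\begin{itemize}
\item[(i)] \emph{Finding the line.} A bounded subharmonic function has bounded
Dirichlet energy in the interior; this is the classical Caccioppoli
inequality. So on almost every line, a subsequence of the (regularized)
functions $\frac1n\log\norm{D_n}$ is equicontinuous, and the almost everywhere
convergence given by the ergodic theorem is automatically uniform. This
replaces the Brownian motion argument and all use of continued fractions.
\item[(ii)] \emph{Perturbing on the line.} The multiplicativity of the
determinant gives a linear three-term inequality for the norms of long
products, and hence a lower bound for the perturbed LE. This replaces the cone
field and the theory of domination.
\end{itemize}

Beyond calculus and basic measure theory we use two classical facts. Both
concern an irrational $\beta$.
\begin{itemize}
\item[(K)] (Furstenberg--Kesten \cite{FK}, Kingman \cite{K}.) If
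$A:\T\to M_2(\mathbb{C})$ is continuous and $L(\beta,A)$, defined as in
(\ref{eq_LE}), is finite, then $\frac1n\log\norm{A_n(x)}\to L(\beta,A)$ for
a.e.\ $x$.
\item[(W)] (Weyl \cite{W}.) If $f:\T\to\mathbb{R}$ is continuous, then
$\frac1n\sum_{j=0}^{n-1}f(x+j\beta)\to\int_\T f$ uniformly in $x$.
\end{itemize}

Sec.~\ref{sec_products} contains the matrix estimate needed for (ii), and
Sec.~\ref{sec_lines} carries out (i). Theorem \ref{thm_main} is proved in
Sec.~\ref{sec_cont}. In Sec.~\ref{sec_concl} we return to Jacobi operators and
comment on the scope of the argument.

\section{Growth of matrix products} \label{sec_products}

We begin with an inequality of Ptolemy type. No invertibility is assumed
anywhere in this section.

\begin{lemma} \label{lem_three}
For all $X,Y,Z\in M_2(\mathbb{C})$,
\begin{equation} \label{eq_three}
\norm{XY}\,\norm{YZ}\leq\norm{Y}\,\norm{XYZ}+\abs{\det Y}\,\norm{X}\,\norm{Z}.
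\end{equation}
\end{lemma}

\begin{proof}
Given $i,j,k,l\in\{1,2\}$, let $P$ have rows $e_i^TX$ and $e_k^T$, and let $Q$
have columns $Ze_j$ and $e_l$. Then
\[
PYQ=\begin{pmatrix}(XYZ)_{ij}&(XY)_{il}\\ (YZ)_{kj}&Y_{kl}\end{pmatrix},
\qquad \abs{\det P}=\abs{X_{i,3-k}},\qquad \abs{\det Q}=\abs{Z_{3-l,j}}.
\]
Taking determinants,
\[
\abs{(XY)_{il}}\,\abs{(YZ)_{kj}}\leq\abs{Y_{kl}}\,\abs{(XYZ)_{ij}}
+\abs{\det Y}\,\abs{X_{i,3-k}}\,\abs{Z_{3-l,j}}.
\]
Now take $\ell^2$-norms over the sixteen quadruples $(i,j,k,l)$ and use the
triangle inequality.
\end{proof}

\begin{lemma} \label{lem_growth}
Let $a,r>0$, and suppose that $B_1,B_2,\ldots\in M_2(\mathbb{C})$ satisfy
\[
\norm{B_j}\leq a,\qquad \norm{B_{j+1}B_j}\geq2ar,\qquad
\abs{\det B_j}\leq r^2\qquad(j\geq1).
\]
Then $\norm{B_m\cdots B_1}\geq r^m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Put $p_j:=\norm{B_j\cdots B_1}$ and $p_0:=\norm{\Id}=\sqrt2$. For $j\geq1$,
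(\ref{eq_three}) with $X=B_{j+1}$, $Y=B_j$, $Z=B_{j-1}\cdots B_1$ gives
$2ar\,p_j\leq a\,p_{j+1}+ar^2p_{j-1}$, that is,
\[
p_{j+1}-rp_j\geq r\,(p_j-rp_{j-1}).
\]
Since $ap_1\geq\norm{B_2B_1}\geq2ar$, we have $p_1\geq rp_0$. By induction
$p_j\geq rp_{j-1}$ for every $j\geq1$, and the claim follows.
\end{proof}

\begin{remark}
Lemma \ref{lem_growth} is a crude, one-sided form of the Avalanche Principle
of \cite{GS}, and its hypotheses parallel the domination criterion in
\cite[Sec.~3]{AJS}. See \cite{SZ} for a sharper statement in
$M_2(\mathbb{C})$, and \cite{O} for a proof of the principle by hyperbolic
geometry. The crude form suffices for us because errors of size $e^{o(n)}$ in
a block of length $n$ will be harmless.
\end{remark}

\section{Uniform convergence on almost every line} \label{sec_lines}

For $\abs{t}\leq\delta$ define
\[
L_t(\beta,D):=\lim_{n\to\infty}\frac1n\int_\T\log\norm{D_n(x+it)}\ud x,
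\qquad I_t(D):=\frac12\int_\T\log\abs{\det D(x+it)}\ud x .
\]
Thus $L_0=L$. From $\abs{\det D_n}^{1/2}\leq\norm{D_n}\leq\norm{D}_\delta^n$
we get
\begin{equation} \label{eq_trivial}
I_t(D)\leq L_t(\beta,D)\leq\log\norm{D}_\delta .
\end{equation}

We need two computations. First, for $F\in\Cd$ and $\eta>0$, the function
$\log(\eta+\norm{F}^2)$ is smooth and subharmonic, since by Cauchy--Schwarz
\begin{equation} \label{eq_subh}
\Delta\log(\eta+\norm{F}^2)
=4\,\frac{(\eta+\norm{F}^2)\norm{\partial_zF}^2
-\abs{\langle\partial_zF,F\rangle}^2}{(\eta+\norm{F}^2)^2}\geq0 .
\end{equation}
Second, if $w$ is smooth and $1$-periodic on the strip, then $\partial_x^2w$
has mean zero on each horizontal line, so that
\begin{equation} \label{eq_mean}
\frac{\mathrm{d}^2}{\mathrm{d}t^2}\int_\T w(x+it)\ud x
=\int_\T\Delta w(x+it)\ud x .
\end{equation}
They give at once the following standard facts.

\begin{lemma} \label{lem_soft}
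$L$ is upper semicontinuous on $\mathbb{R}\times\Cd$. For every $(\beta,D)$,
the function $t\mapsto L_t(\beta,D)\in[-\infty,\infty)$ is convex on
$[-\delta,\delta]$.
\end{lemma}

\begin{proof}
The quantity $\frac1{2n}\int_\T\log(\eta+\norm{D_n(x+it)}^2)\ud x$ is
continuous in $(\beta,D)$, and it is convex in $t$ by (\ref{eq_subh}) and
(\ref{eq_mean}). By monotone convergence and subadditivity, $L_t$ is both its
infimum over $\eta>0$, $n\geq1$, and its limit as first $\eta\downarrow0$ and
then $n\to\infty$.
\end{proof}

The next proposition is the heart of the proof. Its positivity assumption is
only a normalization, as we shall see in Sec.~\ref{sec_cont}.

\begin{prop} \label{prop_line}
Let $\beta$ be irrational, and suppose $L_t:=L_t(\beta,D)>0$ for all
$\abs{t}<\delta$. Then for a.e.\ $t\in(-\delta,\delta)$ there is an infinite
set $N\subseteq\mathbb{N}$ such that, as $n\to\infty$ in $N$,
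\begin{equation} \label{eq_line}
\frac1n\log\norm{D_n(x+it)}\to L_t\quad\text{and}\quad
\frac1{2n}\log\norm{D_{2n}(x+it)}\to L_t
\end{equation}
uniformly in $x\in\T$.
\end{prop}

\begin{proof}
The functions $u_n:=\frac1{2n}\log(1+\norm{D_n}^2)$ are smooth and
subharmonic, with $0\leq u_n\leq C:=\frac12\log(1+\norm{D}_\delta^2)$. Set
\[
m_n(t):=\int_\T u_n(x+it)^2\ud x,\qquad
E_n(t):=\int_\T\abs{\partial_xu_n(x+it)}^2\ud x .
\]
Since $\Delta(u_n^2)=2u_n\Delta u_n+2\abs{\nabla u_n}^2
\geq2\abs{\partial_xu_n}^2$, formula (\ref{eq_mean}) gives $m_n''\geq2E_n$.
Integrating by parts and using $0\leq m_n\leq C^2$,
\begin{equation} \label{eq_energy}
\begin{split}
2\int_{-\delta}^{\delta}(\delta-\abs{t})E_n(t)\ud t
&\leq\int_{-\delta}^{\delta}(\delta-\abs{t})\,m_n''(t)\ud t\\
&=m_n(\delta)+m_n(-\delta)-2m_n(0)\leq2C^2 .
\end{split}
\end{equation}
By Fatou's lemma, $\liminf_n\,(E_n(t)+E_{2n}(t))<\infty$ for a.e.\ $t$. Fix
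such a $t$, and choose $K<\infty$ and an infinite set $N$ with
$E_n(t)+E_{2n}(t)\leq K$ for $n\in N$. By Cauchy--Schwarz,
\[
\abs{u_k(x+it)-u_k(y+it)}\leq\sqrt{K\abs{x-y}}
\qquad(k\in N\cup2N,\ \abs{x-y}\leq1).
\]
On the other hand, (K) and $L_t>0$ imply that $u_k(x+it)\to L_t$ for a.e.\
$x$. An equicontinuous sequence on $\T$ which converges to a constant on a
dense set converges to it uniformly. Hence $u_k(\cdot+it)\to L_t$ uniformly
along $N\cup2N$. As $\norm{D_k}^2=e^{2ku_k}-1$ and $L_t>0$, this gives
(\ref{eq_line}).
\end{proof}

\section{Continuity of the Lyapunov exponent} \label{sec_cont}

We first prove lower semicontinuity on almost every line. All lower limits in
this section are taken as $(\tilde\beta,\tilde D)\to(\beta,D)$ in
$\mathbb{R}\times\Cd$, and the iterates $\tilde D_n$ are formed with the
frequency $\tilde\beta$.

\begin{prop} \label{prop_lsc}
Under the hypotheses of Proposition \ref{prop_line}, for a.e.\
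$t\in(-\delta,\delta)$,
\[
\liminf L_t(\tilde\beta,\tilde D)\geq L_t(\beta,D).
\]
\end{prop}

\begin{proof}
Take $t$ and $N$ as in Proposition \ref{prop_line}. Discarding finitely many
values of $t$, we may assume that either $\det D\equiv0$ or $\det D$ has no
zeros on the line $\im z=t$. Write $L_t=L_t(\beta,D)$ and $I_t=I_t(D)$. By
(\ref{eq_trivial}) there are two cases.

\smallskip
\emph{Case 1: $I_t=L_t$.} Then $I_t$ is finite, so $\det D$ has no zeros on
the line, and $\log\abs{\det\tilde D}\to\log\abs{\det D}$ uniformly there.
Hence $L_t(\tilde\beta,\tilde D)\geq I_t(\tilde D)\to I_t=L_t$.

\smallskip
\emph{Case 2: $I_t<L_t$.} Let $\epsilon>0$ satisfy $I_t<L_t-2\epsilon$, and put
\[
a:=e^{n(L_t+\epsilon)},\qquad r:=e^{n(L_t-2\epsilon)},
\qquad\text{so that}\quad 2ar=2e^{n(2L_t-\epsilon)}.
\]
For large $n\in N$ we have, for all $x\in\T$,
\begin{equation} \label{eq_open}
\norm{D_n(x+it)}<a,\qquad\norm{D_{2n}(x+it)}>2ar,\qquad
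\abs{\det D_n(x+it)}<r^2 .
\end{equation}
The first two inequalities follow from (\ref{eq_line}). The third is trivial
if $\det D\equiv0$, and otherwise follows from (W) with
$f(x)=\log\abs{\det D(x+it)}$.

Fix one such $n$. As $(\tilde\beta,\tilde D)\to(\beta,D)$, the iterates
$\tilde D_n$ and $\tilde D_{2n}$ converge to $D_n$ and $D_{2n}$ uniformly on
the line. By compactness of $\T$, (\ref{eq_open}) therefore holds for all
$(\tilde\beta,\tilde D)$ near $(\beta,D)$. For such a cocycle and any $x$,
Lemma \ref{lem_growth} applies to $B_j:=\tilde D_n(x+(j-1)n\tilde\beta+it)$,
because $B_{j+1}B_j=\tilde D_{2n}(x+(j-1)n\tilde\beta+it)$. It yields
$\norm{\tilde D_{mn}(x+it)}\geq r^m$ for all $m$, and so
\[
L_t(\tilde\beta,\tilde D)\geq\frac1n\log r=L_t-2\epsilon .
\]
Since $\epsilon$ can be taken arbitrarily small, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
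By Lemma \ref{lem_soft}, continuity of $L$ at $(\beta,D)$ will follow once we
show that $\Lambda:=\liminf L(\tilde\beta,\tilde D)$ is at least $L(\beta,D)$.
We may assume $L(\beta,D)>-\infty$. Convexity and (\ref{eq_trivial}) give
\[
L_t(\beta,D)\geq2L(\beta,D)-L_{-t}(\beta,D)\geq2L(\beta,D)-\log\norm{D}_\delta .
\]
So $t\mapsto L_t(\beta,D)$ is bounded and convex, and in particular continuous
at $t=0$. Multiplying all matrix functions by $e^s$ adds $s$ to every
exponent. We may thus assume that $L_t(\beta,D)>0$ for all $\abs{t}<\delta$.

For $0<t<\delta$, convexity and (\ref{eq_trivial}) also give
\[
L_t(\tilde\beta,\tilde D)\leq\Bigl(1-\frac t\delta\Bigr)L(\tilde\beta,\tilde D)
+\frac t\delta\log\norm{\tilde D}_\delta .
\]
Taking lower limits and using Proposition \ref{prop_lsc}, we obtain
\[
L_t(\beta,D)\leq\Bigl(1-\frac t\delta\Bigr)\Lambda
+\frac t\delta\log\norm{D}_\delta\qquad\text{for a.e.\ }t\in(0,\delta).
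\]
Letting $t\downarrow0$ through such values gives $L(\beta,D)\leq\Lambda$.

It remains to treat $L'=L-I_0$. We have
$I_0(D)=\frac12L(\beta,(\det D)\,\Id)$, and $D\mapsto(\det D)\,\Id$ maps $\Cd$
continuously into itself. So $I_0$ is continuous, by what we have just proved.
The condition $\det D\not\equiv0$ is open, and under it $L\geq I_0>-\infty$.
Hence $L$ and $L'$ are finite near $(\beta,D)$, and $L'$ is continuous at
$(\beta,D)$.
\end{proof}

\section{Concluding remarks} \label{sec_concl}

We recover the application which motivated \cite{JM1}. Let $c\not\equiv0$ and
$v$ be $1$-periodic and holomorphic near $\{\abs{\im z}\leq\delta\}$, and put
$c^*(z):=\overline{c(\bar z)}$. The transfer matrix of (\ref{eq_jacobi}) at
energy $E$ is $A^E/c$, where
\[
A^E(z):=\begin{pmatrix}E-v(z)&-c^*(z-\beta)\\ c(z)&0\end{pmatrix}.
\]

\begin{coro}
The LE of $(\beta,A^E/c)$ is jointly continuous in $(\beta,E,c,v)$ at every
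point with $\beta$ irrational and $c\not\equiv0$, where $c$ and $v$ vary in
the supremum norm on the strip.
\end{coro}

\begin{proof}
The function $A^E\in\Cd$ depends continuously on $(\beta,E,c,v)$, and
$I_0(A^E)=\int_\T\log\abs{c}$. The LE in question is therefore
$L'(\beta,A^E)$, and Theorem \ref{thm_main} applies.
\end{proof}

The condition $\det D\not\equiv0$ in the statement about $L'$ is needed to
define $L'$, and is part of the definition of a cocycle in \cite{JM1}. Nor is
there a continuous extension of $L'$ to all of $\Cd$: the function $L'$ is not
constant and $L'(\beta,sD)=L'(\beta,D)$ for $s>0$, so it has no limit at $D=0$.

Finally, the argument is qualitative, since (K) comes with no rate. It gives
neither a modulus of continuity nor the uniform large deviation bound which is
also proved in \cite{JM1}. It is moreover specific to one frequency, because a
bound on the $L^2$-norm of the gradient implies equicontinuity on $\T$ but not
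on higher-dimensional tori.

\end{document}
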